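\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb,mathtools}
\newcommand{\SCN}{\mathrm{SCN}}
\newcommand{\SUN}{\mathrm{SUN}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cons}[thm]{Construction}
\newproof{pf}{Proof}
\newproof{potA}{Proof of Theorem \ref{exact}}
\newproof{potB}{Proof of Theorem \ref{general}}
\newproof{potC}{Proof of Corollary \ref{numbers}}
\newproof{potD}{Proof of Theorem \ref{window}}

\begin{document}

\begin{frontmatter}

\title{Exact Ramsey thresholds for suitable sets of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suitable cores encode sets of $N$ permutations in which every symbol comes before any $t-1$ others at least once. Let $\SCN(t,N)$ be the largest number of symbols in such a core. Zhang showed that $\SCN(t,\lfloor (t+1)^2/4\rfloor+l)$ equals $\lfloor t/2\rfloor+2$ until $l$ reaches a threshold of order $\ln t$, with a factor of about $38$ between the lower and upper bounds when $t$ is odd. We determine this threshold exactly for every large odd $t$, in terms of three-color Ramsey numbers. This answers a question of Chan and Jedwab. For even $t$ we determine it exactly in terms of set-coloring Ramsey numbers, except for a set of $t$ of logarithmic density zero. With a similar exception, each later jump of $\SCN$ is located up to an additive constant. We also show that, for fixed $\alpha\geq3$ and all large $t$, the value $\lfloor t/2\rfloor+\alpha$ is taken for $\Theta(\ln t)$ consecutive values of $N$.
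\end{abstract}

\begin{keyword}
Suitable arrays \sep Suitable cores \sep Ramsey numbers \sep Set-colorings
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Write $[v]=\{1,\ldots,v\}$. An {\it $(N,v,t)$-suitable array} has $N$ rows, each a permutation of $[v]$, such that for any symbol $x$ and any $t-1$ other symbols, some row lists $x$ before all of them. Dushnik \cite{Du} met these arrays in the dimension theory of posets, and found the least possible $N$ when $t$ is at least about $2\sqrt v$. Bounds for smaller $t$ are due to Spencer \cite{Sp}, F\"uredi and Kahn \cite{FK}, and Kierstead \cite{Ki}.

Colbourn \cite{Co} asked instead for the largest possible $v$, denoted $\SUN(t,N)$, and reduced this question to one about smaller arrays. Given $N$ permutations of $[v]$, take $N$ new symbols, put a different one at the front of each row, and put the remaining new symbols at the end of that row. The original array is an {\it $(N,v,t)$-suitable core} if the result is an $(N,v+N,t)$-suitable array. The largest $v$ for which such a core exists is $\SCN(t,N)=\SUN(t,N)-N$.

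Colbourn determined $\SCN(t,N)$ for $N<\lfloor(t+1)^2/4\rfloor$, and constructed cores with $\lfloor t/2\rfloor+2$ symbols for $N=\lfloor(t+1)^2/4\rfloor$. Chan and Jedwab used Ramsey's theorem to show that, for large $t$, a bounded number of extra rows does not give an extra symbol.

\begin{thm}\label{CJ}\cite{CJ}
For every integer $l\geq 0$ there are $s_0(l)$ and $s_0'(l)$ such that
\begin{enumerate}[(i)]
\item $\SCN(2s+1,(s+1)^2+l)=s+2$ whenever $s\geq s_0(l)$;
\item $\SCN(2s,s(s+1)+l)=s+2$ whenever $s\geq s_0'(l)$.
\end{enumerate}
\end{thm}

From now on $s_0(l)$ and $s'_0(l)$ denote the least such integers. Chan and Jedwab asked for the value of $s_0(l)$ and for its rate of growth.

The following notation covers all the jumps of $\SCN$ beyond this point. For integers $r\geq3$ and $v\geq r+2$, put
\begin{equation}\label{param}
t=2v-r-2,\qquad a=t+1-v=v-r-1.
\end{equation}
An $(N,v,t)$-suitable core has at least $va$ rows, and we call $N-va$ its {\it excess}. Let $L_r(v)$ be the least possible excess. A core remains a core when a row is added or a symbol is deleted, so
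\begin{equation}\label{jump}
\SCN(t,va+l)\geq v\quad\Longleftrightarrow\quad l\geq L_r(v).
\end{equation}
If $t=2s+\delta$ with $\delta\in\{0,1\}$ and $v=s+\alpha$, then $r=2\alpha-\delta-2$. In particular, the equalities in Theorem~\ref{CJ} hold precisely when $l+4<L_3(s+3)$ and $l+6<L_4(s+3)$, respectively. Zhang found the order of magnitude of these two thresholds.

\begin{thm}\label{Zh}\cite{Zh}
\begin{enumerate}[(i)]
\item For large $s$, both equalities in Theorem~\ref{CJ} hold for $0\leq l\leq\frac{\ln s}{6\ln 3}$.
\item As $v\to\infty$, we have $L_3(v)\leq(\frac4{\ln2}+o(1))\ln v$, and for each fixed $r\geq 3$ we have $L_r(v)\leq(\frac{2r}{\ln r-\ln(r-2)}+o(1))\ln v$.
\end{enumerate}
\end{thm}

Two questions remain. The first contains the question of Chan and Jedwab, and the second is raised at the end of \cite{Zh}.

\medskip
{\it Q1: What is the exact value of $L_r(v)$, especially for $r=3$ and $r=4$?}

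\medskip
{\it Q2: For fixed $\alpha\geq3$, are there constants $\sigma_\alpha<\tau_\alpha$ such that $\SCN(t,va+l)$ equals $v=s+\alpha$ whenever $s$ is large and $\sigma_\alpha\ln s\leq l\leq\tau_\alpha\ln s$?}
\medskip

The link with Ramsey theory comes from \cite{CJ,Zh}: the two rows that begin with $xy$ and $yx$ give a color to the pair $\{x,y\}$. The nonexistence proofs in those papers apply this idea after passing to a small subset of the symbols. In Section~\ref{sec:pre} we avoid that loss, by turning a core into a system of graphs that accounts for every symbol and every extra row. In Section~\ref{sec:cons} we extend Zhang's constructions so as to reverse this passage. The two directions are combined in Section~\ref{sec:odd} to settle the first jump for odd $t$. With $R(\cdot,\cdot,\cdot)$ denoting the three-color Ramsey number, define
\[
M(l)=\max\Big\{m+\sum_{1\leq h<i<j\leq m}\big(R(k_h+1,k_i+1,k_j+1)-1\big)\Big\},
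\]
where the maximum is over all partitions $l=k_1+\cdots+k_m$ into positive integers.

\begin{thm}\label{exact}
For all sufficiently large $s$ and every integer $l\geq0$, an $(N,s+3,2s+1)$-suitable core with $N=(s+3)(s-1)+l$ exists if and only if $s+3\leq M(l)$. Consequently,
\[
s_0(l)=M(l+4)-2\quad\text{for all sufficiently large } l.
\]
\end{thm}

Section~\ref{sec:gen} deals with even $t$ and with the later jumps. As in \cite{Zh}, let $R^{m}(k_1,\ldots,k_r)$ be the least $n$ with the following property: whenever each edge of $K_n$ receives a set of $m$ colors from $[r]$, there are a color $i$ and a copy of $K_{k_i}$ whose edges all have color $i$. These are the set-coloring Ramsey numbers studied in \cite{ESz,XSSL,CFHMSV}, and $m=1$ gives the classical ones. For real $l\geq r$ put
\[
F_r(l)=\max\big\{R^{r-2}(k_1+1,\ldots,k_r+1)-1:\ k_i\geq1,\ k_1+\cdots+k_r\leq l\big\},
\]
and put $F_r(l)=0$ for $l<r$. For real $n>0$, let $\rho_r(n)$ be the least integer $l$ with $F_r(l)\geq n$.

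\begin{thm}\label{general}
\begin{enumerate}[(i)]
\item If $v$ is sufficiently large and $3\leq r\leq\frac{\ln v}{5\ln\ln v}$, then
\[
\rho_r(e^{-r}v)\leq L_r(v)\leq\rho_r(v)+\max\{0,r-4\}.
\]
\item For fixed $r\geq3$, the set $E_r=\{v: L_r(v)<\rho_r(v)\}$ satisfies
\[
\sum_{v\in E_r,\ v\leq x}\frac1v=O\big((\ln\ln x)^2\big).
\]
\end{enumerate}
In particular, $L_3(v)=\rho_3(v)$ and $L_4(v)=\rho_4(v)$ for all $v$ outside a set of logarithmic density zero.
\end{thm}

Part (i) gives $s_0(l)=\Theta(F_3(l+4))$ and $s_0'(l)=\Theta(F_4(l+6))$. Ramsey numbers are therefore unavoidable in Q1: the best constants in Theorem~\ref{Zh} are exactly the lower and upper limits of $\rho_r(n)/\ln n$. Known Ramsey bounds now give the following explicit statement.

\begin{cor}\label{numbers}
There is a constant $c$ such that, for all large $s$,
\begin{enumerate}[(i)]
\item $\SCN(2s+1,(s+1)^2+l)$ equals $s+2$ for $0\leq l\leq\log_3s-c$, and is at least $s+3$ for $l\geq3\log_2s+c$;
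\item $\SCN(2s,s(s+1)+l)$ equals $s+2$ for $0\leq l\leq\log_2s-c$.
\end{enumerate}
\end{cor}

This lengthens the range in Theorem~\ref{Zh}(i) by a factor of $6$ for odd $t$ and about $9.5$ for even $t$. Our last result shows that a window of the length asked for in Q2 always exists. We return to its position in Section~\ref{sec:con}.

\begin{thm}\label{window}
Fix $\alpha\geq3$ and $\delta\in\{0,1\}$, and let $t=2s+\delta$ and $v=s+\alpha$. For all large $s$, the integers $l$ with $\SCN(t,v(t+1-v)+l)=v$ form an interval with at least $\frac12\ln s$ elements, and both of its endpoints are $\Theta(\ln s)$.
\end{thm}

\section{Suitable cores}\label{sec:pre}

Unless stated otherwise, $v,r,t,a$ are related by (\ref{param}). Let $C$ be an array whose rows are permutations of $v$ symbols. For a symbol $x$ and a set $T$ of other symbols, let $C_{pre}(x,T)$ be the set of rows in which every symbol before $x$ lies in $T$. We use the following characterization of cores.

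\begin{pro}\label{char}\cite{Co,CJ}
An $N\times v$ array $C$ of permutations is an $(N,v,t)$-suitable core if and only if $|C_{pre}(x,T)|\geq t+1-v+|T|$ for every symbol $x$ and every set $T$ of other symbols.
\end{pro}

A symbol {\it leads} a row if it is the first entry of that row. Define $k_x$ by letting $a+k_x$ be the number of rows led by $x$, so that $N=va+\sum_xk_x$. In a row not led by $x$, the set of symbols before $x$ is called a {\it prefix of $x$}. A set of symbols other than $x$ is {\it $x$-free} if no prefix of $x$ is a subset of it. The empty set is always $x$-free.

\begin{lem}\label{free}
The array $C$ is an $(N,v,t)$-suitable core if and only if, for each symbol $x$, every $x$-free set has at most $k_x$ elements.
\end{lem}
\begin{pf}
Let $e(T)$ be the number of rows of $C_{pre}(x,T)$ not led by $x$. The inequality in Proposition~\ref{char} reads $|T|-e(T)\leq k_x$. If $T$ is $x$-free, then $e(T)=0$, which proves necessity. For an arbitrary $T$, choose one element from each of the $e(T)$ prefixes lying in $T$ and delete the chosen elements. What remains is an $x$-free set of size at least $|T|-e(T)$. This proves sufficiency.\qed
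\end{pf}

An {\it $r$-system} on a finite set $X$ of points consists of a finite set $H$ of indices and, for each $\sigma\in H$, a graph $G_\sigma$ with vertex set $D_\sigma\subseteq X$ and a positive integer $k_\sigma$, such that
\begin{enumerate}[(S1)]
\item the {\it list} $B_x=\{\sigma:x\in D_\sigma\}$ of each point $x$ has size $r$;
\item each pair of points is an edge of at most two of the graphs;
\item each independent set of $G_\sigma$ has at most $k_\sigma$ elements.
\end{enumerate}
We call $k_\sigma$ the {\it bound} of $\sigma$, and $\sum_\sigma k_\sigma$ the {\it weight} of the system. These conditions survive when we delete points or increase bounds.

The system is {\it full} if $|H|=r$, so that every graph has vertex set $X$. In any $r$-system, the points with a given list $B$ carry a full $r$-system with index set $B$.

\begin{lem}\label{full}
A full $r$-system on $n$ points with bounds $k_1,\ldots,k_r$ exists if and only if $n<R^{r-2}(k_1+1,\ldots,k_r+1)$.
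\end{lem}
\begin{pf}
Given the system, assign to each pair $r-2$ colors $i$ for which it is not an edge of $G_i$. Every clique in color $i$ is then independent in $G_i$. Conversely, given a coloring with no $K_{k_i+1}$ in color $i$ for any $i$, let $G_i$ consist of the pairs that lack color $i$.\qed
\end{pf}

Thus $F_r(l)$ is the largest number of points in a full $r$-system of weight at most $l$. All our nonexistence results rest on the next lemma, which needs no assumption on the size of $v$. It removes two losses from the argument of \cite{CJ,Zh}. We allow different symbols to have different lists, and we pay for a repeated initial pair $xy$ by shortening the list of $x$, instead of discarding a symbol.

\begin{lem}\label{tosystem}
If there is an $(N,v,t)$-suitable core with excess $l$, then there is an $r$-system of weight $l$ with $|X|+|H|=v$.
\end{lem}
\begin{pf}
By Lemma~\ref{free}, every $k_x$ is nonnegative. Let $X$ be the set of symbols $x$ with $k_x=0$, and let $H$ be the set of the other symbols. Give $\sigma\in H$ the bound $k_\sigma$. The bounds add up to $l$, so we are done if $X$ is empty. Assume that it is not.

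For distinct $x,y\in X$, the set $\{x\}$ is not $y$-free, so some row begins with $xy$. Choose one such row for each ordered pair, and call it {\it selected}. Each $x\in X$ leads $a$ rows, of which $|X|-1$ are selected. The number of unselected rows led by $x$ is therefore
\[
a-(|X|-1)=|H|-r.
\]
In particular, $H$ is nonempty. Say that a row is {\it owned} by the first element of $H$ occurring in it. For each $x\in X$ we can now choose an $r$-set $B_x\subseteq H$ in which no element owns an unselected row led by $x$.

Put $D_\sigma=\{x\in X:\sigma\in B_x\}$. Join $x,y\in D_\sigma$ in $G_\sigma$ if $\sigma$ owns one of the two selected rows that begin with $xy$ and $yx$. Then (S1) and (S2) hold.

For (S3), let $T\subseteq D_\sigma$ be independent in $G_\sigma$, and suppose that in some row the prefix of $\sigma$ lies in $T$. This row is owned by $\sigma$ and is led by some $x\in T$. Since $\sigma\in B_x$, the row is selected. Its second entry $y$ is therefore in $X$. As $y$ comes before $\sigma$, it lies in $T$, and $xy$ is an edge of $G_\sigma$. This contradiction shows that $T$ is $\sigma$-free, so $|T|\leq k_\sigma$ by Lemma~\ref{free}.\qed
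\end{pf}

\section{Constructions from systems of graphs}\label{sec:cons}

In our terms, the Ramsey constructions of \cite{Zh} start from a full system in which all bounds are at least $r$. For exact results we must also allow systems that are not full, and indices with small bounds. The difficulty is that such an index leads too few rows to be followed by every other symbol.

Both constructions below begin in the same way. Suppose that each of $v$ symbols $x$ is given an integer $k_x\geq0$ and a set $B_x$ of other symbols, with $|B_x|\geq r-k_x$. For each $y\notin B_x\cup\{x\}$, start one row with $xy$, and call it {\it the row $xy$}. This gives $v-1-|B_x|\leq a+k_x$ rows led by $x$. Add further rows until each $x$ leads exactly $a+k_x$ rows. We call the resulting partial array the {\it frame}. However it is completed,
\begin{equation}\label{frame}
\text{every $y$-free set is contained in }\{x:y\in B_x\}.
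\end{equation}

\begin{cons}\label{con1}
Take an $r$-system in which all bounds are at least $r-2$, and two indices $\sigma_1,\sigma_2$ have bounds at least $r$. Let $S=\{\sigma\in H:k_\sigma<r\}$. The symbols are the elements of the disjoint union $X\cup H$.

For $x\in X$, put $k_x=0$ and let $B_x$ be the list of $x$. Put $B_\sigma=\{\sigma_1,\sigma_2\}$ for $\sigma\in S$, and $B_\sigma=\emptyset$ for $\sigma\in H\setminus S$. Form the frame, make the following entries, and fill the other positions arbitrarily to obtain permutations.
\begin{enumerate}[(O1)]
\item For each pair $\{x,y\}\subseteq X$, put the at most two indices $\sigma$ with $xy\in E(G_\sigma)$ in the third positions of the rows $xy$ and $yx$.
\item Whenever (O1) puts an element of $S$ third in a row, put $\sigma_2$ fourth in that row.
\item For $\sigma\in S$ and $x\in X$, put $\sigma_1$ third in the row $\sigma x$. If $x\notin D_\sigma$, also put $\sigma_2$ third in the row $x\sigma$.
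\item For each pair $\{\sigma,\sigma'\}\subseteq S$, put $\sigma_1$ third in one of the rows $\sigma\sigma'$ and $\sigma'\sigma$, and $\sigma_2$ third in the other.
\end{enumerate}
\end{cons}

\begin{lem}\label{tocore}
Suppose that the system in Construction~\ref{con1} has weight $l$, and that $v=|X|+|H|\geq r+2$. Then $L_r(v)\leq l$.
\end{lem}
\begin{pf}
Every row named in (O1)--(O4) belongs to the frame, and no position is filled twice. The array has $va+l$ rows. We check the condition of Lemma~\ref{free}, using (\ref{frame}).

If $y\in X$, then $y$ lies in no set $B_x$, so the only $y$-free set is empty. Now let $\tau\in H$ and let $T$ be $\tau$-free. If $T\subseteq X$, then $T\subseteq D_\tau$, and $T$ is independent in $G_\tau$ by (O1). Hence $|T|\leq k_\tau$. Otherwise $\tau\in\{\sigma_1,\sigma_2\}$, we have $T\subseteq X\cup S$, and $T$ contains some $\sigma\in S$. By (O4), $\sigma$ is the only element of $S$ in $T$. There are two cases.
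\begin{enumerate}[C1]
\item $\tau=\sigma_1$. By (O3), $T$ contains no point of $X$. So $|T|=1\leq k_\tau$.
\item $\tau=\sigma_2$. By (O3), $T\setminus\{\sigma\}\subseteq D_\sigma$. By (O2), every edge $xy$ of $G_\sigma$ gives a prefix $\{x,y,\sigma\}$ of $\sigma_2$. Thus $T\setminus\{\sigma\}$ is independent in $G_\sigma$, and $|T|\leq k_\sigma+1\leq r\leq k_\tau$.\qed
\end{enumerate}
\end{pf}

For $r\geq4$, Construction~\ref{con1} does not allow a bound equal to $1$. We handle this case by letting the index take the place of one of the points.

\begin{cons}\label{con2}
Take a full $r$-system in which one index $\tau$ has bound $1$ and all others have bounds at least $r$. Fix a point $z\in X$. The symbols are the elements of $(X\setminus\{z\})\cup H$.

Put $k_x=0$ and $B_x=H$ for $x\in X\setminus\{z\}$. Put $B_\tau=H\setminus\{\tau\}$, and $B_\sigma=\emptyset$ for the other indices. Form the frame and apply (O1) to the pairs in $X\setminus\{z\}$. Since $G_\tau$ is complete, each pair $\{z,x\}$ is an edge of $G_\sigma$ for at most one $\sigma\neq\tau$. When there is such a $\sigma$, put it third in the row $\tau x$. Complete the rows arbitrarily.
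\end{cons}

\begin{lem}\label{tocore2}
Suppose that the system in Construction~\ref{con2} has weight $l$, and that $v=|X|+r-1\geq r+2$. Then $L_r(v)\leq l$.
\end{lem}
\begin{pf}
We again use Lemma~\ref{free} and (\ref{frame}). For $y\in X\setminus\{z\}$, the only $y$-free set is empty. A $\tau$-free set lies in $X\setminus\{z\}$ and is independent in $G_\tau$. For any other index $\sigma$, a $\sigma$-free set lies in $(X\setminus\{z\})\cup\{\tau\}$, and it becomes independent in $G_\sigma$ when $\tau$ is replaced by $z$. Condition (S3) gives the required sizes.\qed
\end{pf}

\section{Proof of Theorem~\ref{exact}}\label{sec:odd}

We need three estimates of a standard kind. The first comes from the random coloring of Erd\H{o}s \cite{Er}, and the other two from the argument of Erd\H{o}s and Szekeres \cite{ES}. Both methods are applied to set-colorings in \cite{Zh}.

\begin{lem}\label{ramsey}
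Let $r\geq3$.
\begin{enumerate}[(i)]
\item $\rho_r(n)\leq r\lceil r\ln n\rceil$ for every integer $n\geq3$.
\item $F_r(l)\leq r\big(\frac r{r-2}\big)^l$ for every $l\geq0$.
\item If a full $r$-system on $n$ points has weight at most $w$, and two of its bounds are at most $b$, where $b\leq w/4$, then $n\leq3(8w/b)^{2b}$.
\end{enumerate}
\end{lem}
\begin{pf}
For (i), put each pair of points into two of $r$ graphs, uniformly and independently at random, and let $k=\lceil r\ln n\rceil$. The expected total number of independent $(k+1)$-sets is
\[
r\binom n{k+1}\Big(1-\frac2r\Big)^{\binom{k+1}2}\leq\frac r{(k+1)!}\big(ne^{-k/r}\big)^{k+1}<1.
\]
Hence there is a full $r$-system on $n$ points with all bounds equal to $k$.

Next, let $p_1,\ldots,p_r\in(0,1)$ have sum $r-2$. Suppose that $G_1,\ldots,G_r$ are graphs on the same $n$ points which satisfy (S2), and whose independence numbers are at most the integers $k_1,\ldots,k_r\geq0$. We show by induction on $n$ that
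\begin{equation}\label{es}
n+r\leq r\prod_{i=1}^rp_i^{-k_i}.
\end{equation}
This is clear for $n=0$. Otherwise fix a point, and let $n_i$ be the number of other points not adjacent to it in $G_i$. By (S2),
\[
\sum_i(n_i+r)\geq(r-2)(n-1)+r^2\geq(r-2)(n+r).
\]
So $n_i+r\geq p_i(n+r)$ for some $i$. On these $n_i$ points the independence number of $G_i$ is at most $k_i-1$, and the induction hypothesis gives (\ref{es}).

Taking every $p_i$ equal to $(r-2)/r$ proves (ii). For (iii), keep the two graphs with bounds at most $b$ and any third graph. Apply (\ref{es}) to these three graphs with $p_1=p_2=b/w$ and $p_3=1-2b/w$. Since $p_3^{-w}\leq e^{4b}\leq 8^{2b}$, the result follows.\qed
\end{pf}

In the rest of the paper we put
\[
w=2r^2\ln v.
\]
By Lemma~\ref{ramsey}(i), we have $\rho_r(v)+r\leq w$.

\begin{potA}
Let $r=3$ and $v=s+3$. Suppose that a core with excess $l$ exists. Lemma~\ref{tosystem} gives a $3$-system on $v-m$ points whose bounds $k_1,\ldots,k_m$ add up to $l$. By Lemma~\ref{full}, at most $R(k_h+1,k_i+1,k_j+1)-1$ points have the list $\{h,i,j\}$. Summing over all triples gives $v\leq M(l)$. This direction holds for every $s\geq2$.

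For the converse, let $v$ be large. Since rows can be added, we may assume that $l$ is the least integer with $M(l)\geq v$. The function $M$ is nondecreasing and is at least $F_3$, so $l\leq\rho_3(v)\leq w$. Let $k_1+\cdots+k_m$ be a partition of $l$ attaining $M(l)$. If at most one part exceeded $2$, then every triple of parts would contain two that are at most $2$. Lemmas~\ref{full} and~\ref{ramsey}(iii) would then give
\[
M(l)\leq w+w^3\cdot3(4w)^4<v.
\]
Hence at least two parts are at least $3$.

For each triple $B=\{h,i,j\}\subseteq[m]$, take a full $3$-system with index set $B$ and bounds $k_h,k_i,k_j$ on a set $X_B$ of $R(k_h+1,k_i+1,k_j+1)-1$ points. Let $X$ be the disjoint union of the sets $X_B$, and let $D_i=\bigcup_{B\ni i}X_B$. Define $G_i$ on $D_i$ as follows. Within each $X_B$ use the graph with index $i$, and join all pairs of points of $D_i$ that lie in different sets $X_B$.

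A pair with one point in $X_B$ and one in $X_{B'}$, where $B\neq B'$, is an edge of $|B\cap B'|\leq2$ graphs. An independent set of $G_i$ lies in a single $X_B$, so it has at most $k_i$ elements. We have thus obtained a $3$-system of weight $l$ on $M(l)-m$ points. Delete points until $v-m$ remain. As $r-2=1$ and two bounds are at least $3$, Lemma~\ref{tocore} gives $L_3(v)\leq l$.

Finally, $(s+1)^2+l=(s+3)(s-1)+(l+4)$. For large $l$, the largest $s$ with $\SCN(2s+1,(s+1)^2+l)\geq s+3$ is therefore $M(l+4)-3$. Colbourn's cores show that the value is always at least $s+2$, so $s_0(l)=M(l+4)-2$.\qed
\end{potA}

\section{Proofs of Theorems~\ref{general} and~\ref{window}}\label{sec:gen}

When $r\geq4$, two different lists may share three indices, so the preceding construction no longer satisfies (S2). We instead compare an arbitrary system with a full one by merging indices. The random partition in the next proof is the device of Erd\H{o}s and Kleitman \cite{EK}. Put $c_r=r^r/r!$.

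\begin{lem}\label{merge}
Consider an $r$-system of weight $l$ on $X$.
\begin{enumerate}[(i)]
\item For any partition $H=P_1\cup\cdots\cup P_r$, at most $F_r(l)$ points have a list that meets every part.
\item $|X|\leq c_rF_r(l)$.
\end{enumerate}
\end{lem}
\begin{pf}
Let $Y$ be the set of points in (i). We may assume that $Y$, and hence each $P_i$, is nonempty. Let $G'_i$ be the graph on $Y$ in which two points are adjacent if they are adjacent in some $G_\sigma$ with $\sigma\in P_i$. These $r$ graphs satisfy (S2). An independent set $T$ of $G'_i$ is the union of the sets $T\cap D_\sigma$ with $\sigma\in P_i$, and $T\cap D_\sigma$ is independent in $G_\sigma$. Hence $|T|\leq\sum_{\sigma\in P_i}k_\sigma$. So $Y$ carries a full $r$-system of weight $l$, which proves (i).

Now place each index in one of $r$ parts, uniformly and independently at random. A given list meets every part with probability $r!/r^r$. Taking expectations in (i) gives (ii).\qed
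\end{pf}

The factor $c_r$ can be confined to a term of smaller weight. The reason is that $r-1$ of the indices must each carry a fixed proportion of the weight.

\begin{lem}\label{sharp}
For each $r\geq3$ there is $\varepsilon\in(0,1/4]$ with the following property. If $v$ is sufficiently large and an $(N,v,t)$-suitable core has excess $l\leq w$, then
\[
v\leq F_r(l)+rc_rF_r\big((1-\varepsilon)l\big).
\]
\end{lem}
\begin{pf}
Choose $\varepsilon\leq1/4$ with $4r^2\varepsilon\ln(8/\varepsilon)\leq1/2$, and take the system given by Lemma~\ref{tosystem}. As $|H|\leq l\leq w$, some list $B$ is shared by at least $(v-w)/w^r$ points. For large $v$,
\[
\frac{v-w}{w^r}>3\sqrt v\geq3(8/\varepsilon)^{2\varepsilon w}.
\]
By Lemma~\ref{ramsey}(iii), at most one index in $B$ has bound at most $\varepsilon w$. So there is a set $A$ of $r-1$ indices whose bounds all exceed $\varepsilon l$.

Apply Lemma~\ref{merge}(i) to the partition of $H$ into $H\setminus A$ and the singletons of $A$. It shows that at most $F_r(l)$ points have a list containing $A$. For each $\sigma\in A$, the points whose lists omit $\sigma$ carry an $r$-system of weight $l-k_\sigma\leq(1-\varepsilon)l$. By Lemma~\ref{merge}(ii), there are at most $c_rF_r((1-\varepsilon)l)$ of them. Therefore
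\[
v=|X|+|H|\leq F_r(l)+(r-1)c_rF_r\big((1-\varepsilon)l\big)+l.
\]
This forces $l\to\infty$ as $v\to\infty$. By Lemma~\ref{ramsey}(i), $F_r$ grows at least exponentially, so $l\leq F_r((1-\varepsilon)l)$ for large $v$.\qed
\end{pf}

\begin{potB}
(i) Take a full $r$-system on $v$ points with weight $\rho_r(v)\leq w$ and bounds $k_1\geq\cdots\geq k_r$. If $k_{r-1}\leq r$, then Lemma~\ref{ramsey}(iii) and the assumption on $r$ give
\[
v\leq3(16r\ln v)^{2r}\leq3(\ln v)^{4r}\leq3v^{4/5},
\]
which is false for large $v$. Hence $k_{r-1}>r$.

If $k_r=1$, keep $v-r+1$ of the points and apply Lemma~\ref{tocore2}. If $k_r\geq2$, replace $k_r$ by $\max\{k_r,r-2\}$, keep $v-r$ of the points, and apply Lemma~\ref{tocore}. The weight increases by at most $\max\{0,r-4\}$, which proves the upper bound.

In particular, $l=L_r(v)$ satisfies $l\leq w\leq v/2$. Lemma~\ref{tosystem} gives an $r$-system of weight $l$ on at least $v/2$ points, so $v\leq2c_rF_r(l)$ by Lemma~\ref{merge}(ii). Stirling's inequality gives $2c_r\leq e^r$. Hence $l\geq\rho_r(e^{-r}v)$.

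(ii) Let $\varepsilon$ be as in Lemma~\ref{sharp}, and put $K=rc_r$. We may ignore finitely many elements of $E_r$. For every other $v\in E_r$, the number $l=L_r(v)\leq w$ satisfies
\begin{equation}\label{short}
F_r(l)<v\leq F_r(l)+KF_r\big((1-\varepsilon)l\big).
\end{equation}
Group these $v$ according to the integer $j$ for which $u\leq l<u/(1-\varepsilon)$, where $u=(1-\varepsilon)^{-j}$. Since $L_r(v)\to\infty$, we may assume that $f=F_r(u)$ is positive.

Within one group there are at most $2u$ values of $l$. By (\ref{short}), each of them accounts for at most $Kf$ values of $v$, and all these values exceed $f$. The sum of $1/v$ over the group is therefore at most
\[
\sum_{1\leq i\leq2Kuf}\frac1{f+i}\leq\ln(1+2Ku).
\]
If the group contains some $v\leq x$, then $u\leq2r^2\ln x$. So there are $O(\ln\ln x)$ such groups, and each contributes $O(\ln\ln x)$.\qed
\end{potB}

\begin{potC}
For fixed $r$, Theorem~\ref{general}(i) and Lemma~\ref{ramsey}(ii) give
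\begin{equation}\label{lower}
L_r(v)\geq\frac{\ln v}{\ln r-\ln(r-2)}-O(1).
\end{equation}
Thus $L_3(v)\geq\log_3v-O(1)$ and $L_4(v)\geq\log_2v-O(1)$. Brada\v{c} \cite{Br} proved that $R(k,k,k)=\Omega(2^k)$, so $L_3(v)\leq\rho_3(v)\leq3\log_2v+O(1)$. Now apply (\ref{jump}) with $v=s+3$, together with Colbourn's lower bound $s+2$.\qed
\end{potC}

For Theorem~\ref{window} we compare two consecutive thresholds directly.

\begin{potD}
Let $r=2\alpha-\delta-2$. With $t$ fixed, replacing $v$ by $v+1$ in (\ref{param}) replaces $r$ by $r+2$ and $a$ by $a-1$. Since $(v+1)(a-1)=va-r-2$, it follows from (\ref{jump}) that $\SCN(t,va+l)=v$ if and only if
\begin{equation}\label{interval}
L_r(v)\leq l<L_{r+2}(v+1)-r-2.
\end{equation}
Both endpoints are $\Theta(\ln s)$, by (\ref{lower}), Theorem~\ref{general}(i) and Lemma~\ref{ramsey}(i).

Take an $(N,v+1,t)$-suitable core $C$ with excess $l'=L_{r+2}(v+1)$, and form its $(r+2)$-system as in the proof of Lemma~\ref{tosystem}. This system has $O(\ln v)$ indices, so some list $B$ is shared by $v^{1-o(1)}$ points. By Lemma~\ref{ramsey}(ii),
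\[
\sum_{\sigma\in B}k_\sigma\geq(1-o(1))\frac{\ln v}{\ln(1+2/r)}\geq\Big(\frac r2-o(1)\Big)\ln v.
\]
As $|B|=r+2$ and $r/(r+2)\geq3/5$, two symbols $\sigma,\tau\in B$ satisfy
\[
k_\sigma+k_\tau\geq\Big(\frac35-o(1)\Big)\ln v.
\]

Delete from $C$ all rows led by $\sigma$ or $\tau$, and delete $\tau$ from the other rows. For each remaining symbol $x\neq\sigma$, add one row beginning with $\sigma x$ and one beginning with $x\sigma$. The new array has $v$ symbols. Each $x\neq\sigma$ leads $a+k_x$ rows, and $\sigma$ leads $v-1=a+r$ rows.

In the new array the only $\sigma$-free set is empty. For $x\neq\sigma$, an $x$-free set $T$ contains neither $\sigma$ nor $\tau$. Every prefix of $x$ in $C$ that avoids these two symbols is still a prefix of $x$. So $T$ is $x$-free in $C$ as well, and $|T|\leq k_x$. By Lemma~\ref{free} the new array is a core, which gives
\[
L_r(v)\leq l'-k_\sigma-k_\tau+r.
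\]
The interval (\ref{interval}) thus has at least $k_\sigma+k_\tau-2r-2$ elements, and this exceeds $\frac12\ln s$ for large $s$.\qed
\end{potD}

\section{Concluding remark}\label{sec:con}

Theorem~\ref{exact} answers Q1 for $r=3$ and all large $v$, but its simplest conceivable form is not proved here. We do not know whether, for large $l$, the maximum defining $M(l)$ is always attained by a partition with three parts. For $r\geq4$ we have not removed the exceptional set in Theorem~\ref{general}. For $r\geq5$ there is also the additive term $r-4$, which our proof needs only when every optimal full system has its smallest bound between $2$ and $r-3$.

Question Q2 asks for a window whose position is fixed on the scale $\ln s$, and this remains open. Our results turn it into a question about Ramsey numbers alone. Discarding the graph with the largest bound from a full system shows that $\rho_r(n)\leq\frac r{r+1}\rho_{r+1}(n)$. Together with (\ref{interval}) and Theorem~\ref{general}(i), this shows that constants $\sigma_\alpha<\tau_\alpha$ valid for both parities of $t$ exist if and only if
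\[
\limsup_{n\to\infty}\frac{\rho_{2\alpha-2}(n)}{\ln n}<\liminf_{n\to\infty}\frac{\rho_{2\alpha-1}(n)}{\ln n}.
\]
In particular, the answer to Q2 is yes whenever these two ratios converge.

\end{document}
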